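\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\V}{\mathrm V}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}

\begin{document}
\title[Graph-restrictive groups are semiprimitive]{A short proof that graph-restrictive groups are semiprimitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B25; Secondary 05E18}
\keywords{arc-transitive graph, local action, semiprimitive group, graph-restrictive group}

\begin{abstract}
A transitive permutation group $L$ is \emph{graph-restrictive} if arc-stabilisers have bounded order among all finite connected arc-transitive graphs and groups with local action $L$. Poto\v{c}nik, Spiga and Verret proved that such a group is \emph{semiprimitive}: none of its normal subgroups fails to be both transitive and semiregular at once, that is, each has at least one of these two properties. Their proof builds a group amalgam and then appeals to residual finiteness. We give a short and elementary proof by writing down finite graphs directly. The vertices are rectangular arrays, and one moves to a neighbour by pushing a new entry into one row and reflecting the array. The same argument gives the theorem of Spiga and Verret on intransitive groups.
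\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are finite and simple, and permutation groups act on the right on finite sets. For a graph $\Gamma$, we write $\V\Gamma$ for its vertex-set and $\Gamma(v)$ for the neighbourhood of a vertex $v$. An \emph{arc} is an ordered pair of adjacent vertices. If a group $G$ acts on $\Gamma$, then the stabiliser $G_v$ acts on $\Gamma(v)$. We denote the induced permutation group by $G_v^{\Gamma(v)}$ and the kernel of this action by $G_v^{[1]}$.

Tutte~\cite{Tutte,Tutte2} showed that arc-stabilisers in connected cubic arc-transitive graphs have order at most $16$. In valency $4$ there is no such bound, and in general the existence of a bound depends on the group $G_v^{\Gamma(v)}$. The following terminology comes from~\cite{PSV,Verret}.

\begin{definition}
Let $L$ be a permutation group. A pair $(\Gamma,G)$ is \emph{locally-$L$} if $\Gamma$ is a connected graph, $G\leq\Aut(\Gamma)$ is transitive on $\V\Gamma$, and $G_v^{\Gamma(v)}$ is permutation isomorphic to $L$ for $v\in\V\Gamma$.
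\end{definition}

\begin{definition}\label{def:restrictive}
A transitive permutation group $L$ is \emph{graph-restrictive} if the orders $|G_{uv}|$ are bounded as $(\Gamma,G)$ ranges over the locally-$L$ pairs and $(u,v)$ over the arcs of $\Gamma$.
\end{definition}

A permutation group is \emph{semiregular} if all its point-stabilisers are trivial, and a transitive group is \emph{semiprimitive} if all its intransitive normal subgroups are semiregular. Weiss~\cite{Weiss} conjectured that every primitive group is graph-restrictive. Poto\v{c}nik, Spiga and Verret~\cite[Conjecture~3]{PSV} went further, proposing that the graph-restrictive groups are exactly the semiprimitive ones, and they established one inclusion.

\begin{theo}[{\cite[Theorem~4]{PSV}}]\label{theo:main}
If a transitive permutation group is graph-restrictive, then it is semiprimitive.
\end{theo}

The purpose of this note is to give a simpler proof of Theorem~\ref{theo:main}. Section~\ref{sec:summary} reviews the earlier arguments and states what we construct. Section~\ref{sec:proof} contains the proof, which uses no result from the literature.

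\section{Summary}\label{sec:summary}
We first recall the proof in~\cite[Section~4]{PSV}. Suppose that $L$ has a normal subgroup $K$ which is neither transitive nor semiregular. After enlarging $K$ to the kernel of the action of $L$ on the set $\Delta$ of $K$-orbits, one uses a transversal and a cocycle condition to define an extension $A$ of $K_\lambda^{|\Delta|m}$ by $L$. One then defines an involution $\iota$ on a subgroup $C$ of $A$, checks by cases that it is an automorphism, and shows that no non-trivial subgroup of $C$ is normalised by both $A$ and $\iota$. Finally, Baumslag's theorem~\cite{Baum} on residual finiteness yields a finite quotient of the amalgamated product $A\ast_C(C\rtimes\langle\iota\rangle)$, and the required graph is a coset graph of this quotient.

Morgan, Spiga and Verret~\cite{MSV} extended this method to locally-transitive graphs, and thereby reproved Theorem~\ref{theo:main} by the same route. Spiga and Verret~\cite{SV} proved the analogue for intransitive $L$, again using amalgamation and residual finiteness. Direct constructions of finite graphs are known under extra hypotheses on $L$: for imprimitive wreath products~\cite{PSV2,Spiga}, for groups with a system of two blocks~\cite[Section~4]{PSV2}, and for groups with a non-identity element supported on a proper block~\cite{MV}. The last two constructions also give good lower bounds on the growth of the stabilisers, which is not our aim here.

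We construct finite graphs directly, with no extra hypothesis on $L$.

\begin{theo}\label{theo:construction}
Let $K$ be an intransitive normal subgroup of a permutation group $L$, let $\lambda_1,\ldots,\lambda_r$ be representatives of the orbits of $K$, and let $m\geq1$. Then there is a locally-$L$ pair $(\Gamma,H)$ such that, for $v\in\V\Gamma$,
\[
H_v^{[1]}\cong (K_{\lambda_1}\times\cdots\times K_{\lambda_r})^m.
\]
\end{theo}

The underlying mechanism is that of~\cite{PSV}: the stabiliser contains $m$ copies of a point-stabiliser of $K$ for each $K$-orbit, and crossing an edge shuffles these copies by two interlocking involutions. A precursor for wreath products, realised inside a finite symmetric group, is in~\cite[Section~4]{Spiga}. The choice of two reversals, of lengths $m+1$ and $m$, as the involutions appears in~\cite[Section~2.1]{SV}. Our adjacency rule is also reminiscent of the shift rule in the graphs of Praeger and Xu~\cite{PX}.

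What is new is the model. The shuffling is performed on the vertices of a graph rather than on the elements of a group, and all the automorphisms we need lie in one evident subgroup of $L\wr\Sym(n)$. Consequently there is no extension to construct, no automorphism $\iota$ to verify, and no infinite group from which to descend.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}
Let $L$ be a permutation group on $\Lambda$, let $K$ be an intransitive normal subgroup of $L$, and let $\Delta$ be the set of $K$-orbits, so that $|\Delta|\geq2$. Fix $m\geq 1$ and set
\[
n=m|\Delta|+1,\qquad \Omega=\Lambda\times\{1,\ldots,n\}.
\]
We call the elements of $\Omega$ \emph{points} and the sets $\Lambda_i=\Lambda\times\{i\}$ \emph{layers}. The \emph{colour} of $(\lambda,i)$ is the orbit $\lambda^K\in\Delta$. Every layer contains points of every colour.

An \emph{array} $v$ consists of one \emph{row} $v_\delta$ for each $\delta\in\Delta$, where $v_\delta$ is a sequence of $m$ points of colour $\delta$, and the $m|\Delta|=n-1$ entries of $v$ lie in $n-1$ different layers. The remaining layer is the \emph{free layer} $F(v)$.

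Let $x\in F(v)$ have colour $\delta$, and write $v_\delta=(x_1,\ldots,x_m)$. Define $v*x$ by appending $x$ to the row $v_\delta$, deleting $x_1$, and then reversing every row. Thus row $\delta$ becomes $(x,x_m,\ldots,x_2)$. For instance, if $m=|\Delta|=3$ and $x$ has the colour of the top row, then
\[
\begin{pmatrix}x_1&x_2&x_3\\ y_1&y_2&y_3\\ z_1&z_2&z_3\end{pmatrix}*x=
\begin{pmatrix}x&x_3&x_2\\ y_3&y_2&y_1\\ z_3&z_2&z_1\end{pmatrix}.
\]
Clearly $v*x$ is an array, its free layer is the layer of $x_1$, and
\[
(v*x)*x_1=v.
\]
Also $v*x\neq v$, as their free layers differ. Hence there is a finite simple graph $\Sigma$ whose vertices are the arrays and in which $\Sigma(v)=\{v*x\mid x\in F(v)\}$. Since $x$ is the only entry of $v*x$ lying in $F(v)$,
\begin{equation}\label{eq:bijection}
x\mapsto v*x\ \text{ is a bijection from $F(v)$ to $\Sigma(v)$.}
\end{equation}

We regard $L\wr\Sym(n)$ as a permutation group on $\Omega$, where $(g_1,\ldots,g_n)\sigma$ maps $(\lambda,i)$ to $(\lambda^{g_i},i^\sigma)$. As $K\unlhd L$, the set
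\[
G=\{(g_1,\ldots,g_n)\sigma\in L\wr\Sym(n)\mid Kg_1=\cdots=Kg_n\}
\]
is a subgroup. An element $g=(g_1,\ldots,g_n)\sigma$ of $G$ permutes the layers, and sends all points of colour $\delta$ to points of the single colour $\delta^g:=\delta^{g_1}=\cdots=\delta^{g_n}$. Therefore $G$ acts on arrays: row $\delta^g$ of $v^g$ is obtained by applying $g$ to each entry of $v_\delta$. From the definitions,
\begin{equation}\label{eq:equivariant}
F(v^g)=F(v)^g\qquad\text{and}\qquad (v*x)^g=v^g*x^g\quad\text{for }x\in F(v).
\end{equation}
In particular, $G$ acts on $\Sigma$ by automorphisms. By~\eqref{eq:bijection} and~\eqref{eq:equivariant}, the actions of $G_v$ on $\Sigma(v)$ and on $F(v)$ are equivalent.

\begin{lemma}\label{lemma:local}
The group $G$ is transitive on $\V\Sigma$, and $G_v^{\Sigma(v)}$ is permutation isomorphic to $L$ for every array $v$.
\end{lemma}
\begin{proof}
Let $w$ and $v$ be arrays, with $F(w)=\Lambda_j$ and $F(v)=\Lambda_i$. Put $j^\sigma=i$ and $k_j=1$. For each entry $(\lambda,a)$ of $w$, the entry $(\mu,b)$ of $v$ in the same position has the same colour; put $a^\sigma=b$ and choose $k_a\in K$ with $\lambda^{k_a}=\mu$. This defines an element $h=(k_1,\ldots,k_n)\sigma$ of $G$ with $w^h=v$, so $G$ is transitive. Note that if $j=i$, then $h$ fixes $\Lambda_i$ point-wise.

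Identify $F(v)=\Lambda_i$ with $\Lambda$. An element $(g_1,\ldots,g_n)\sigma$ of $G_v$ acts on $F(v)$ as $g_i\in L$. Conversely, given $\ell\in L$, let $d=(\ell,\ldots,\ell)\in G$. The array $w=v^d$ also has free layer $\Lambda_i$. With $h$ as above, $dh$ fixes $v$ and acts on $F(v)$ as $\ell$. Thus $G_v$ induces exactly $L$ on $F(v)$.
\end{proof}

\begin{lemma}\label{lemma:free}
Let $\Gamma$ be a connected component of $\Sigma$. Then every layer is the free layer of some vertex of $\Gamma$.
\end{lemma}
\begin{proof}
Let $v\in\V\Gamma$. A layer other than $F(v)$ contains an entry $x_j$ of some row $v_\delta=(x_1,\ldots,x_m)$. Choose a colour $\varepsilon\neq\delta$. Walk two steps from $v$, inserting first a point $x$ of colour $\delta$ and then a point of colour $\varepsilon$. Row $\delta$ changes as follows:
\[
(x_1,\ldots,x_m)\ \longmapsto\ (x,x_m,\ldots,x_2)\ \longmapsto\ (x_2,\ldots,x_m,x).
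\]
After $j-1$ such double steps, $x_j$ is the first entry of row $\delta$. Inserting one more point of colour $\delta$ frees the layer of $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:construction}$]
Let $\Gamma$ be a connected component of $\Sigma$, let $v\in\V\Gamma$, and let $H$ be the set-wise stabiliser of $\V\Gamma$ in $G$. Any element of $G$ mapping $v$ into $\V\Gamma$ lies in $H$. Hence $H_v=G_v$ and, by Lemma~\ref{lemma:local}, $H$ is transitive on $\V\Gamma$. An element of $H$ fixing all vertices of $\Gamma$ fixes all their free layers point-wise, by~\eqref{eq:bijection} and~\eqref{eq:equivariant}, and so is the identity by Lemma~\ref{lemma:free}. Thus we may regard $H$ as a subgroup of $\Aut(\Gamma)$, and $(\Gamma,H)$ is locally-$L$ by Lemma~\ref{lemma:local}.

Let $F(v)=\Lambda_i$. Then $H_v^{[1]}$ consists of the elements $g=(g_1,\ldots,g_n)\sigma$ of $G_v$ with $g_i=1$. For an element of $G$, the condition $g_i=1$ forces $g_1,\ldots,g_n\in K$. Such an element preserves every colour, so it fixes $v$ if and only if it fixes each entry of $v$. This happens precisely when $\sigma=1$ and $g_a\in K_\lambda$ for each entry $(\lambda,a)$ of $v$. Therefore $H_v^{[1]}$ is the direct product of the groups $K_\lambda$, one for each entry. There are $m$ entries of each colour, and stabilisers of points in the same $K$-orbit are conjugate, so the result follows.
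\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:main}$]
Suppose that $L$ is transitive but not semiprimitive, and let $K$ be an intransitive normal subgroup of $L$ that is not semiregular. For each $m\geq1$, Theorem~\ref{theo:construction} gives a locally-$L$ pair $(\Gamma,H)$ with $|H_{uv}|\geq|H_v^{[1]}|\geq2^m$ for every arc $(u,v)$. Hence $L$ is not graph-restrictive.
\end{proof}

\begin{remark}
Theorem~\ref{theo:construction} does not assume that $L$ is transitive. If $L$ is neither transitive nor semiregular, then taking $K=L$ gives locally-$L$ pairs with arbitrarily large vertex-stabilisers. This is the main theorem of~\cite{SV}.
\end{remark}

\end{document}
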